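\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\caH}{\mathcal H}
\newcommand{\caO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[Long time homogenization of waves]
{The Exact Solution Confesses;\\
A Short Proof of Long Time Homogenization for Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allaire, Lamacz and Rauch approximate waves in a medium of period $\eps$,
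with error $O(\eps^N)$ up to times $\eps^{-N}$, by a two scale expansion
whose leading term solves a dispersive equation with constant coefficients.
We give a short, self-contained proof of their theorem, for bounded
measurable coefficients and with one more power of $\eps$. The approximation
is never inserted into the wave equation. Instead, after filtering the
source, we write the exact solution as a function of slow and fast
variables. The energy inequality bounds its slow derivatives for all time.
A two term recurrence then shows that it is the two scale expansion of its
own mean, and that the mean solves the dispersive equation, with errors that
are uniform in time.

\vskip.2cm
\noindent{\bf 2020 Mathematics Subject Classification:} 35B27, 35L05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic media, correctors, and long times}

Let $u^\eps$ be the finite energy solution on $\RR^{1+d}$ of
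\begin{equation}
\label{eq:wave}
\rho(x/\eps)\,\partial_t^2u^\eps-\dive\big(a(x/\eps)\nabla u^\eps\big)=f(t,x),
\qquad u^\eps=0\ \text{ for }t<0.
\end{equation}
The real function $\rho$ and the real symmetric matrix $a$ are bounded and
measurable on $\TT^d=\RR^d/\ZZ^d$, with $\rho\ge m_1$ and $a\ge m_1I$ for
some $m_1>0$. The source vanishes outside $0\le t\le1$, and it lies in
$L^2(\RR^{1+d})$ together with all its derivatives.

At times of order $\eps^{-2}$ the wave disperses, an effect that the
classical homogenized equation misses. Santosa and Symes \cite{SS}
discovered this, and proofs were given in \cite{Lam}, \cite{DLS}. Our
subject is the theorem of Allaire, Lamacz and Rauch \cite{ALR}, which reaches
any polynomial time scale with any polynomial accuracy. We begin with their
construction.

Write $\nabla_\eps:=\nabla_x+\eps^{-1}\nabla_y$ for $y\in\TT^d$. Then
$$
\rho(y)\partial_t^2-\nabla_\eps\cdot a(y)\nabla_\eps
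=\eps^{-2}L_0+\eps^{-1}L_1+L_2,
$$
where
\begin{gather*}
L_0:=-\dive_ya\nabla_y,\qquad
L_1:=-\dive_xa\nabla_y-\dive_ya\nabla_x,\\
L_2:=\rho\,\partial_t^2-\dive_xa\nabla_x.
\end{gather*}
Each $L_j$ is a homogeneous polynomial of degree $j$ in $\partial_{t,x}$
whose coefficients are bounded operators $H^1(\TT^d)\to H^{-1}(\TT^d)$.
Let $\pi$ be the mean over $\TT^d$, and let $Gh$ be the mean zero solution of
$L_0z=h-\pi h$. By the Lax--Milgram lemma,
$G:H^{-1}(\TT^d)\to H^1(\TT^d)$ is well defined and bounded, and
\begin{equation}
\label{eq:G}
GL_0=I-\pi,\quad L_0G=I-\pi,\quad \pi L_0=0,\quad \pi G=0,\quad G\pi=0.
\end{equation}
Starting from $\chi_{-1}:=0$ and $\chi_0:=1$, the correctors and homogenized
operators are given for $n\ge1$ by
\begin{equation}
\label{eq:chi}
\chi_n:=-G\,(L_1\chi_{n-1}+L_2\chi_{n-2}),
\qquad
a_n^*:=\pi\,(L_1\chi_{n-1}+L_2\chi_{n-2}).
\end{equation}
By induction, both are homogeneous polynomials of degree $n$ in
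$\partial_{t,x}$ with only even powers of $\partial_t$. The coefficients of
$\chi_n$ are real functions in $H^1(\TT^d)$. Those of $a_n^*$ are real numbers.

\subsection{The criminal approximation and its accuracy}

The $a_n^*$ with $n$ odd vanish (Lemma \ref{lem:parity}). Moreover, with
$R_0:=1$, there are unique homogeneous constant coefficient operators
$R_{2j}(\partial_{t,x})$ and $\widetilde a_{2j+2}(\partial_x)$, $j\ge1$, of
the indicated degrees, such that as formal series
\begin{equation}
\label{eq:normal}
\Big(\sum_{j\ge0}R_{2j}\Big)\Big(\sum_{j\ge0}a^*_{2j+2}\Big)
=a_2^*+\sum_{j\ge1}\widetilde a_{2j+2}(\partial_x)
\end{equation}
(Lemma \ref{lem:division}). The next definition is
\cite[Definition 1.1]{ALR}. Its name refers to the mixing of different powers
of $\eps$ in one equation.

\begin{definition}[\bf Criminal approximation]
Fix an integer $k\ge0$, a number $0<\alpha<1$, and $\psi\in C_0^\infty(\RR^d)$
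equal to $1$ near the origin. With $D:=-i\partial_x$, put
$$
P_\eps:=a_2^*+\sum_{j=1}^k\eps^{2j}\,\widetilde a_{2j+2},\qquad
S_\eps:=\sum_{j=0}^k\eps^{2j}R_{2j},\qquad
g:=\psi(\eps^\alpha D)f.
$$
Let $v_0^k$ be the tempered solution (Lemma \ref{lem:stable}) of
\begin{equation}
\label{eq:v}
P_\eps v_0^k=S_\eps g,\qquad v_0^k=0\ \text{ for }t<0.
\end{equation}
The approximation to $u^\eps$ is $V^k(\eps,t,x,x/\eps)$, where
$$
V^k(\eps,t,x,y):=\sum_{n=0}^{2k+2}\eps^n\chi_n(y,\partial_{t,x})\,v_0^k(\eps,t,x).
$$
\end{definition}

Write $\langle t\rangle:=(1+t^2)^{1/2}$. Constants may depend on
$d,\rho,a,f,k,\alpha,\psi$, but never on $\eps$ or $t$.

\begin{theorem}[\bf Long time error]
\label{thm:main}
For every $k\ge0$ there exist $C,\eps_0>0$ such that
$$
\big\|\nabla_{t,x}\big(u^\eps(t,x)-V^k(\eps,t,x,x/\eps)\big)\big\|_{L^2(\RR^d_x)}
\le C\,\eps^{2k+2}\langle t\rangle
$$
whenever $0<\eps<\eps_0$ and $t\ge0$.
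\end{theorem}

\begin{corollary}
\label{cor:L2}
For the same $\eps$ and $t$,
\begin{align*}
\|u^\eps(t,x)-V^k(\eps,t,x,x/\eps)\|_{L^2(\RR^d_x)}
&\le C\,\eps^{2k+2}\langle t\rangle,\\
\|u^\eps(t,x)-v_0^k(\eps,t,x)\|_{L^2(\RR^d_x)}
&\le C\big(\eps+\eps^{2k+2}\langle t\rangle\big).
\end{align*}
\end{corollary}

\begin{remark}
{\bf i.} Theorem \ref{thm:main} contains \cite[Theorem 1.2]{ALR}, which has
the same hypotheses, $k\ge2$, and the bound $C\eps^{2k+1}\langle t\rangle$.
Corollary \ref{cor:L2} contains \cite[Corollaries 1.4 and 1.5]{ALR}.

{\bf ii.} The better rates are due to Duerinckx, Gloria and Ruf
\cite[Theorem 2]{DGR}, who treat $\rho=1$ and point out that their analysis
adapts to variable $\rho$. The contribution here is the proof.
\end{remark}

Arbitrary time scales were first reached, with accuracy $O(\eps)$, by Benoit
and Gloria \cite{BG} using approximate Bloch waves. Abdulle and Pouchon
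\cite{AP} found effective equations that are well posed without a filter.
The closest work after \cite{ALR} is \cite{DGR}. It sharpens the analysis of
\cite{ALR} by means of flux correctors, and it introduces a second, spectral,
expansion. It also controls the growth of the constants with $k$ and covers
random media, neither of which we attempt. See \cite{CL} for a survey.

The proofs in \cite{ALR}, \cite{AP}, \cite{DGR} insert an approximate solution
into the exact equation. We go the other way, and {\it insert the exact
solution into the approximate equation}. Up to a negligible filtering error,
$u^\eps=U(t,x,x/\eps)$, where
\begin{equation}
\label{eq:lift}
(\eps^{-2}L_0+\eps^{-1}L_1+L_2)\,U=g,\qquad U=0\ \text{ for }t<0.
\end{equation}
This equation commutes with $\partial_{t,x}$, so the energy inequality bounds
the derivatives of $U$ in $(t,x)$ for all time. Applying $G$ to
\eqref{eq:lift} expands $U$ in terms of $\pi U$. Applying $\pi$ then shows that
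$\pi U$ nearly solves \eqref{eq:v}. It remains to compare two solutions of an
equation with constant coefficients.

This reversal removes the residual computation. Derivatives of $a$ only occur
behind $G$ or $\pi$, which map $H^{-1}(\TT^d)$ into $H^1(\TT^d)$. So there is
no need for flux correctors, or for an energy estimate with $H^{-1}$ sources
\cite[Appendix C]{ALR}. The two hierarchies of \cite[Section 2.2]{ALR} are
replaced by the recurrence \eqref{eq:rec}, and the series $\sum R_{2j}$ is
never inverted. In addition, one integration by parts replaces the
combinatorial proof of \cite[Theorem 2.13]{ALR}.

The individual tools are not new. Exact equations for profiles are the
singular systems of geometric optics \cite{JMR}. In homogenization,
\eqref{eq:lift} amounts to treating all translates of the medium at once, as
in the shift method of Zhikov and Pastukhova \cite{ZP} and the phase shift
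embedding of Bunder and Roberts \cite[Section 4]{BR}. Solving for $(I-\pi)U$ in
terms of $\pi U$ is a Lyapunov--Schmidt reduction. For elliptic equations,
\cite{DGL} relates the solution averaged over translates to the high order
homogenized coefficients. That symmetry forces the odd orders to vanish is
known from \cite{SC}, \cite{BG}, \cite{DGR}. Lemmas \ref{lem:division} and
\ref{lem:stable} are condensed forms of arguments in \cite{ALR}. To our
knowledge, the derivation of Theorem \ref{thm:main} from bounds on the exact
profile has not appeared before.

\subsection{Outline}

Section \ref{sec:hom} treats the constant coefficient operators. Section
\ref{sec:profile} analyzes \eqref{eq:lift} and proves the results. Appendices
\ref{app:trace} and \ref{app:energy} prove two classical facts, on the
substitution $y=x/\eps$ and on energy. Functions may be complex valued, and
$\|\cdot\|$ is the norm of $L^2(\RR^d)$ or $L^2(\RR^d\times\TT^d)$. The
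{\it spectrum} of a function is the support of its Fourier transform in $x$,
and $K_\eps:=\eps^{-\alpha}\supp\psi$.

\section{The homogenized operators}
\label{sec:hom}

\subsection{Parity and positivity}

\begin{lemma}
\label{lem:parity}
If $n$ is odd then $a_n^*=0$. Furthermore
$a_2^*(i\tau,i\xi)=-\bar\rho\,\tau^2+q(\xi)$, where $\bar\rho:=\pi\rho$ and
$q(\xi)\ge m_1|\xi|^2$.
\end{lemma}

\begin{proof}
Fix $(\tau,\xi)\in\RR^{1+d}$ and replace $\partial_{t,x}$ by $i(\tau,\xi)$.
Then $\chi_n$ becomes an element of $H^1(\TT^d)$, and $a_n^*$ becomes a number
in $i^n\RR$. Let $\chi:=\sum_{n\ge0}s^n\chi_n$, a formal series in a real
variable $s$. By \eqref{eq:G} and \eqref{eq:chi},
$$
(L_0+sL_1+s^2L_2)\chi=\sum_{n\ge1}s^na_n^*,\qquad \pi\chi=1.
$$
Test the first identity with $\overline\chi$. Its right side is independent of
$y$, so
$$
\sum_{n\ge1}s^na_n^*
=\int_{\TT^d}\Big(a\,(\nabla_y+is\xi)\chi\cdot\overline{(\nabla_y+is\xi)\chi}
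-s^2\tau^2\rho\,\chi\overline\chi\Big)\,dy.
$$
Since $a$ is real symmetric, this series equals its complex conjugate. Hence
$a_n^*\in\RR\cap i^n\RR$, which is $\{0\}$ for odd $n$. The coefficient of
$s^2$ is $-\bar\rho\tau^2+q(\xi)$, where
$$
q(\xi):=\int_{\TT^d}a\,(\nabla_y\chi_1+i\xi)\cdot\overline{(\nabla_y\chi_1+i\xi)}\,dy
\ \ge\ m_1|\xi|^2.
$$
Here we used that $\chi_1$ does not involve $\tau$, and that $\nabla_y\chi_1$
has mean zero.
\end{proof}

\subsection{Elimination by division}

\begin{lemma}
\label{lem:division}
Identity \eqref{eq:normal} has a unique solution. Its coefficients are real.
\end{lemma}

\begin{proof}
For $j\ge1$, the part of degree $2j+2$ in \eqref{eq:normal} reads
$$
\sum_{l=0}^{j-1}R_{2l}\,a^*_{2j+2-2l}=-R_{2j}\,a_2^*+\widetilde a_{2j+2}(\partial_x).
$$
Work with polynomials in $\partial_t^2$ over the ring $\RR[\partial_x]$. There
$a_2^*$ has degree one and invertible leading coefficient $\bar\rho$.
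Recursively, take for $-R_{2j}$ and $\widetilde a_{2j+2}$ the quotient and
remainder on dividing the left side by $a_2^*$. They are unique, because every
nonzero multiple of $a_2^*$ contains $\partial_t$. They are homogeneous,
because their parts of degree $2j$ and $2j+2$ satisfy the same equation.
\end{proof}

Truncating \eqref{eq:normal} gives
\begin{equation}
\label{eq:trunc}
S_\eps\sum_{j=0}^k\eps^{2j}a^*_{2j+2}=P_\eps+\eps^{2k+2}E_\eps,
\end{equation}
where $E_\eps$ is the sum of the terms $\eps^{2(j+l-k-1)}R_{2l}\,a^*_{2j+2}$
with $j,l\le k<j+l$.

\subsection{Stability}

The symbol of $P_\eps$ is $-\bar\rho\tau^2+\mu_\eps(\xi)$, where
$$
\mu_\eps(\xi):=q(\xi)+\sum_{j=1}^k\eps^{2j}\,\widetilde a_{2j+2}(i\xi)
$$
is real. The $j$th summand has modulus at most $C(\eps|\xi|)^{2j}|\xi|^2$, and
$\eps|\xi|\le C\eps^{1-\alpha}$ on $K_\eps$. We can therefore fix
$\eps_0\in(0,1]$ so that, for $0<\eps<\eps_0$,
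\begin{equation}
\label{eq:eps0}
\eps|\xi|\le1\quad\text{and}\quad\mu_\eps(\xi)\ge\tfrac12m_1|\xi|^2
\qquad\text{on }K_\eps.
\end{equation}
From now on $0<\eps<\eps_0$.

\begin{lemma}
\label{lem:stable}
Let $h\in C^\infty(\RR;L^2(\RR^d))$ be bounded, vanish for $t<0$, and have
spectrum in $K_\eps$. Then $P_\eps w=h$ has exactly one tempered solution that
vanishes for $t<0$. It lies in $C^\infty(\RR;L^2(\RR^d))$, has spectrum in
$K_\eps$, and satisfies
$$
\|\nabla_{t,x}w(t)\|\le C\int_0^t\|h(s)\|\,ds,\qquad t\ge0.
$$
\end{lemma}

\begin{proof}
The Fourier transform in $x$ gives
$\bar\rho\,\partial_t^2\widehat w+\mu_\eps\widehat w=\widehat h$. The
fundamental matrix of this ordinary differential equation is smooth in
$(t,\xi)$, so uniqueness holds among distributions. With
$\omega:=(\mu_\eps/\bar\rho)^{1/2}$, the solution is
$$
\widehat w(t,\xi)=\int_0^t\frac{\sin\big(\omega(t-s)\big)}{\bar\rho\,\omega}\,
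\widehat h(s,\xi)\,ds
$$
on $K_\eps$, and zero elsewhere. By \eqref{eq:eps0}, $|\xi|\le C\omega$ on
$K_\eps$. The estimate follows from Plancherel's theorem.
\end{proof}

\section{Analysis of the exact profile}
\label{sec:profile}

\subsection{Bounds for all time}

Let $\caH$ be the space of functions in $L^2(\RR^d\times\TT^d)$ with spectrum
in $K_\eps$. Differentiation in $x$ and multiplication by bounded functions of
$y$ are bounded operators on $\caH$. By Proposition \ref{prop:trace}, the
substitution $y=x/\eps$ defines an isometry $T:\caH\to L^2(\RR^d)$.

A {\it profile} is a smooth function of $t$ with values in
$\caH\cap L^2(\RR^d;H^1(\TT^d))$ that vanishes for $t<0$. It may depend on
$\eps$. Given $\delta=\delta(\eps,t)$, write $W=\caO(\delta)$ if $W$ is a
profile and, for every multi-index $\beta$ including $0$,
$$
\|\partial_{t,x}^\beta W(t)\|_{L^2(\RR^d;H^1(\TT^d))}\le C_\beta\,\delta(\eps,t),
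\qquad 0<\eps<\eps_0,\quad t\ge0.
$$
Let $Q$ be a polynomial in $\partial_{t,x}$ of fixed degree and {\it without
constant term}, whose coefficients are operators on $H^1(\TT^d)$ bounded
uniformly in $\eps$. For any profile $W$, the definition gives
\begin{equation}
\label{eq:rule}
W=\caO(\delta)\quad\Longrightarrow\quad
\nabla_{t,x}W=\caO(\delta)\quad\Longrightarrow\quad QW=\caO(\delta).
\end{equation}
Examples of such $Q$ are $GL_j$ and $S_\eps\pi L_j$ for $j=1,2$, the operator
$E_\eps$, and $\chi_n\pi$ for $n\ge1$.

\begin{proposition}
\label{prop:bounds}
The solution $U$ of \eqref{eq:lift} given by Proposition \ref{prop:energy} is
a profile. It satisfies $\nabla_{t,x}U=\caO(1)$ and
\begin{equation}
\label{eq:filter}
\|\nabla_{t,x}(u^\eps-TU)(t)\|\le C\eps^{2k+2}.
\end{equation}
\end{proposition}

\begin{proof}
The projector ${\bf 1}_{K_\eps}(D)$ commutes with \eqref{eq:lift} and fixes
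$g$. By uniqueness it fixes $U$, so $U$ and the components of $\nabla_\eps U$
lie in $C^\infty(\RR;\caH)$. Thus $U$ is a profile, and
$\partial_{t,x}^\beta U$ is the solution with source $\partial_{t,x}^\beta g$.
Inequalities \eqref{eq:split} and \eqref{eq:energy} give
$$
\|\nabla_{t,x}\partial_{t,x}^\beta U(t)\|
+\eps^{-1}\|\nabla_y\partial_{t,x}^\beta U(t)\|
\le C\int_0^1\|\partial_{t,x}^\beta f(s)\|\,ds
$$
for every $\beta$. Hence $\nabla_{t,x}U=\caO(1)$.

Apply Proposition \ref{prop:trace} with $W=U$ and $F=a\nabla_\eps U$, noting
that $\nabla_\eps\cdot F=\rho\,\partial_t^2U-g\in\caH$. It shows that $TU$
solves \eqref{eq:wave} with source $Tg=g$. For every $N$ we have
$|1-\psi(\eta)|\le C_N|\eta|^N$, so
$\|(f-g)(s)\|\le C_N\eps^{\alpha N}\|f(s)\|_{H^N}$. Take $\alpha N\ge2k+2$ and
apply \eqref{eq:energy} to $u^\eps-TU$ to obtain \eqref{eq:filter}.
\end{proof}

\subsection{The two projections}

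The next theorem is the main step. Neither of its errors grows with time.

\begin{theorem}[\bf Reduction to the mean]
\label{thm:mean}
For every $N\ge0$,
\begin{equation}
\label{eq:rN}
r_N:=U-\sum_{n=0}^N\eps^n\chi_n\,\pi U=\caO(\eps^{N+1}).
\end{equation}
Moreover,
\begin{equation}
\label{eq:mean}
h:=P_\eps\,\pi U-S_\eps g=\caO(\eps^{2k+2}).
\end{equation}
\end{theorem}

\begin{proof}
At each time, all terms of \eqref{eq:lift} lie in $L^2(\RR^d;H^{-1}(\TT^d))$,
so $G$ and $\pi$ may be applied.

{\sl The oscillatory part.} Apply $\eps^2G$. Since $g$ is independent of $y$,
\eqref{eq:G} gives
$$
U-\pi U=-G\,(\eps L_1U+\eps^2L_2U).
$$
Subtract $\sum_{n=1}^N\eps^n\chi_n\pi U$ from both sides, using \eqref{eq:chi}
on the right. With $r_{-1}=r_{-2}:=U$, the result is
\begin{equation}
\label{eq:rec}
r_N=-\eps\,GL_1r_{N-1}-\eps^2\,GL_2r_{N-2},\qquad N\ge0.
\end{equation}
Since $\nabla_{t,x}U=\caO(1)$, rule \eqref{eq:rule} gives $r_0=\caO(\eps)$,
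then $r_1=\caO(\eps^2)$, and then \eqref{eq:rN} by induction.

{\sl The mean.} Applying $\pi$ to \eqref{eq:lift} gives
$g=\eps^{-1}\pi L_1U+\pi L_2U$. Expand the first $U$ by \eqref{eq:rN} with
$N=2k+2$, and the second with $N=2k+1$. By the definition of $a_n^*$,
$$
g=\sum_{n=1}^{2k+3}\eps^{n-2}a_n^*\,\pi U+\eps^{-1}\pi L_1r_{2k+2}+\pi L_2r_{2k+1}.
$$
The terms with odd $n$ vanish by Lemma \ref{lem:parity}. Apply $S_\eps$ and
use \eqref{eq:trunc} to find
\begin{equation}
\label{eq:h}
h=-\eps^{2k+2}E_\eps\,\pi U-\eps^{-1}S_\eps\pi L_1r_{2k+2}-S_\eps\pi L_2r_{2k+1}.
\end{equation}
Each term is $\caO(\eps^{2k+2})$, by \eqref{eq:rule}, Proposition
\ref{prop:bounds} and \eqref{eq:rN}.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

Let $w:=\pi U-v_0^k$, a profile independent of $y$. By \eqref{eq:v} and
\eqref{eq:mean}, $P_\eps w=h=\caO(\eps^{2k+2})$. Lemma \ref{lem:stable},
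applied to each $\partial_{t,x}^\beta w$, gives
$$
\nabla_{t,x}w=\caO\big(\eps^{2k+2}\langle t\rangle\big).
$$
By \eqref{eq:rN} and \eqref{eq:rule},
$$
U-V^k=w+Z,\qquad
Z:=r_{2k+2}+\sum_{n=1}^{2k+2}\eps^n\chi_nw=\caO\big(\eps^{2k+3}\langle t\rangle\big).
$$
Proposition \ref{prop:trace} shows that $TV^k=V^k(\eps,t,x,x/\eps)$ and that
$$
\|\nabla_{t,x}T(U-V^k)\|
\le\|\nabla_{t,x}w\|+\|\nabla_{t,x}Z\|+\eps^{-1}\|\nabla_yZ\|
\le C\eps^{2k+2}\langle t\rangle.
$$
Adding \eqref{eq:filter} proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:L2}]
No operator in \eqref{eq:h} has a constant term. So
$h=\sum_{j=0}^d\partial_jh_j$, where $\partial_0=\partial_t$ and the
$h_j=\caO(\eps^{2k+2})$ are independent of $y$. Solve $P_\eps w_j=h_j$ by Lemma
\ref{lem:stable}. Uniqueness gives $w=\sum\partial_jw_j$, whence
$\|w(t)\|\le C\eps^{2k+2}t$. Integrating \eqref{eq:filter} in time gives the
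same bound for $u^\eps-TU$. Now apply the isometry $T$ to $U-V^k=w+Z$ and to
$U-v_0^k=w+r_0$.
\end{proof}

\appendix

\section{Restriction to $y=x/\eps$}
\label{app:trace}

The following is a form of the Plancherel identity for the Bloch transform.
It uses only that $\eps|\xi|\le1$ on $K_\eps$.

\begin{proposition}
\label{prop:trace}
There is a linear isometry $T:\caH\to L^2(\RR^d)$ with these properties.

{\bf i.} It maps each product $c(y)\varphi(x)\in\caH$ to $c(x/\eps)\varphi(x)$,
and $T(bW)=b(x/\eps)\,TW$ for $b\in L^\infty(\TT^d)$ and $W\in\caH$.

{\bf ii.} If $F\in\caH^d$ and $\nabla_\eps\cdot F\in\caH$, then
$\dive TF=T(\nabla_\eps\cdot F)$.

{\bf iii.} If $W\in\caH$ and $\nabla_\eps W\in\caH^d$, then
$\nabla TW=T\nabla_\eps W$ and
\begin{equation}
\label{eq:split}
\|\nabla_xW\|+\eps^{-1}\|\nabla_yW\|\le3\,\|\nabla_\eps W\|.
\end{equation}
\end{proposition}

\begin{proof}
Expand $W=\sum_mW_m(x)e^{im\cdot y}$ in Fourier series on $\TT^d$, and set
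$$
TW:=\sum_mW_m(x)\,e^{im\cdot x/\eps}.
$$
Distinct frequencies $m$ are more than $2$ apart. The spectra of the summands
therefore lie in the disjoint sets $K_\eps+m/\eps$, and
$\|TW\|^2=\sum\|W_m\|^2=\|W\|^2$.

For $W=c\varphi$, the partial sums converge to $c(x/\eps)\varphi(x)$ in
$L^1_{\rm loc}$. This proves {\bf i} for products, which span a dense subspace
of $\caH$. The identities in {\bf ii} and {\bf iii} follow by differentiating
termwise in the sense of distributions, since $\nabla$ and $\nabla_\eps$ both
act on the $m$th coefficient as $\nabla_x+im/\eps$. Finally,
$|\xi|\le|\xi+m/\eps|$ for all $m$ and all $\xi\in K_\eps$. Hence
$\|\nabla_xW\|\le\|\nabla_\eps W\|$, and $\eps^{-1}\nabla_y=\nabla_\eps-\nabla_x$
gives \eqref{eq:split}.
\end{proof}

\section{Energy inequality}
\label{app:energy}

Let $(\Omega,\sD)$ be either $(\RR^d,\nabla)$, with $\rho,a$ evaluated at
$x/\eps$, or $(\RR^d\times\TT^d,\nabla_\eps)$, with $\rho,a$ evaluated at $y$.

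\begin{proposition}
\label{prop:energy}
Let $h\in C^\infty(\RR;L^2(\Omega))$ vanish for $t<0$. Then
$\rho\,\partial_t^2z-\sD\cdot a\sD z=h$ has a unique finite energy solution
vanishing for $t<0$. Both $z$ and $\sD z$ are smooth in $t$ with values in
$L^2(\Omega)$, and
\begin{equation}
\label{eq:energy}
\|\partial_tz(t)\|+\|\sD z(t)\|\le\frac2{m_1}\int_0^t\|h(s)\|\,ds,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
In $L^2(\Omega)$ with weight $\rho$, the form $\int a\,\sD z\cdot\overline{\sD z}$
with domain $\{z\in L^2:\sD z\in L^2\}$ is closed and nonnegative. Test
functions are dense in this domain, since $\sD$ has constant coefficients.
If $A\ge0$ is the associated selfadjoint operator, the equation reads
$z''+Az=h/\rho$. By the spectral theorem, its unique solution is
$$
z(t)=\int_0^\infty\frac{\sin(s\sqrt A)}{\sqrt A}\,\frac{h(t-s)}{\rho}\,ds.
$$
Thus $z$ and $\sqrt A\,z$ are smooth in $t$. The weighted norms of $z'(t)$ and
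$\sqrt A\,z(t)$ are each at most $m_1^{-1/2}\int_0^t\|h(s)\|\,ds$, which gives
\eqref{eq:energy}.
\end{proof}

\end{document}
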